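\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mk}[1]{\mathfrak{#1}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\Cx}{\mf{C}\langle \mb{x} \rangle}
\newcommand{\VR}{V_{\mf{R}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\shuffle}{\mathbin{\sqcup\!\sqcup}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}

\title[The Laha--Lukacs property. Tensor theory]{The Laha--Lukacs property in non-commuting variables. Tensor theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

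\begin{document}

\begin{abstract}
We determine all pairs of tensor independent tuples of non-commuting random variables, with tracial distributions, which have linear regression and quadratic conditional covariance given their sum. Equivalently, we find all tracial states whose classical cumulants satisfy the tensor version of the free and Boolean Meixner equations. Up to an affine change of variables, they are products of Gaussian and Wishart laws, of binomial, Poisson and negative binomial states over special Jordan algebras, and of powers of a determinant on the unitary, orthogonal and symplectic groups. The admissible parameters are found exactly. The number of variables is arbitrary, and no commutation relations between them are assumed.
\end{abstract}

\maketitle

\section{Introduction}

In 1960, Laha and Lukacs \cite{LL} asked for which independent random variables $X, Y$ the conditional mean of $X$ given $X+Y$ is linear and the conditional variance is quadratic. The answer consists of the six families that Meixner \cite{Mei} had met in the theory of orthogonal polynomials: Gaussian, Poisson, gamma, binomial, negative binomial, and hyperbolic. Their common feature is that the second derivative of the cumulant generating function is a quadratic polynomial in the first.

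For random vectors this becomes Letac's problem \cite{Let89} of describing the exponential families with quadratic variance function. Casalis solved two cases. Homogeneous variance functions give the Wishart laws on symmetric cones \cite{Cas91}, and those whose quadratic part is a multiple of $m \otimes m$ give $2d+4$ types in dimension $d$ \cite{Cas96}. The general case is listed as open in \cite{Let21}.

Non-commuting variables admit three universal symmetric notions of independence \cite{Spe}: tensor, free, and Boolean. The one-variable free Laha--Lukacs theorem is due to Bo\.zejko and Bryc \cite{BB}, and the Boolean one to Anshelevich \cite{Ans09}. In \cite{Ans07, Ans09}, Anshelevich also studied free and Boolean Meixner states in several non-commuting variables. He characterized them by the equations
\[
D_i D_j R = \delta_{ij} + \sum_k B_{ij}^k D_k R + C_{ij} \, D_i R \, D_j R
\]
for the free or the Boolean cumulant series $R$, where $D_i$ is the left derivative. In those papers the tensor theory is the model to be imitated, and it appears only for commuting variables. But tensor independent tuples need not commute internally; the spin components of two separate particles are the first example. The corresponding equations for the classical cumulant series $\kappa$ are
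\begin{equation}
\label{Eq:Intro}
\tfrac12 (D_i D_j + D_j D_i) \kappa = \delta_{ij} + \sum_k B_{ij}^k D_k \kappa + \sum_{k,l} C_{ij}^{kl} \, D_k \kappa \shuffle D_l \kappa,
\end{equation}
where $\shuffle$ is the shuffle product. They impose no visible restriction on commutators, so that the Lie algebra generated by the variables might even be infinite-dimensional.

In this paper we find all tracial states which satisfy \eqref{Eq:Intro} (Theorem~\ref{Thm:Classification}), and so solve the Laha--Lukacs problem for tracial tuples (Theorem~\ref{Thm:LL}). There are exactly two sources of non-commutativity. One is a Jordan algebra of Hermitian matrices, for instance the span of the unit and the generators of a Clifford algebra. It gives rise to binomial, Poisson and negative binomial states. The other is the function
\[
g \mapsto \det(1 - p + p g)^s
\]
on a classical compact group. For unitary groups it has both a binomial and a negative binomial range of parameters. For orthogonal and symplectic groups only the symmetric binomial case survives, and the exceptional groups contribute nothing. If the variables happen to commute, the list reduces to products of the two classes of Casalis. Our subject is what happens when they do not.

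The individual states are mostly familiar. Sums of independent copies of a matrix algebra are Biane's quantum Bernoulli walks \cite{Bia}. The determinants are among the functions appearing in the character theory of the infinite classical groups \cite{Voi, OO}. The passage from Bernoulli to binomial, Poisson and negative binomial laws is the one used by Bryc and Letac \cite{BL} for a different regression problem, in which the matrix entries commute. Our contribution is the proof that the list is complete. The closest non-commutative classification known to us is that of Stan \cite{Sta}, for two variables whose creation, preservation and annihilation operators are assumed to span a Lie algebra. In the commutative case, Jordan algebras were derived from regression conditions by Letac and Weso{\l}owski \cite{LW}, and from the $1$-Meixner condition by Catrina, Derdzinski and Stan \cite{CDS}. The relation between Riccati systems, Lie algebras and Meixner laws is a theme of Feinsilver's work; see \cite{Fei}.

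The main step of the proof shows that the coefficients $C_{ij}^{kl}$ are the structure constants of a Jordan pair, and that the state factors over the simple ideals of this pair. Trivial pairs and pairs of rank one produce the Gaussian and the Jordan algebra families. In higher rank, the geometry of the cone of rank one elements forces the variables to span a Lie algebra, which can then be identified. As in \cite{Ans09}, all moments are assumed to exist. We do not treat non-tracial states.

Section~\ref{Sec:Prelim} collects notation and background. In Section~\ref{Sec:LL} we state the results and reduce the regression problem to the classification. The Jordan pair is constructed in Section~\ref{Sec:Pair}, and the classification is carried out in Sections~\ref{Sec:Scalar} and \ref{Sec:Higher}. An algebraic result on Lie brackets is proved in the appendix.

\section{Preliminaries}
\label{Sec:Prelim}

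\subsection{Polynomials and states}

Let $\Cx$ be the $\ast$-algebra of polynomials in non-commuting self-adjoint variables $x_1, \ldots, x_d$. Denote by $V$ and $\VR$ the complex and real spans of the variables. A \emph{Lie polynomial} is an element of the Lie algebra generated by $V$. A functional $\phi$ is Hermitian if $\phi(a^\ast) = \overline{\phi(a)}$, and is a \emph{state} if moreover $\phi(1) = 1$ and $\phi(a^\ast a) \geq 0$. It is a \emph{trace} if $\phi(ab) = \phi(ba)$. A tracial state is \emph{non-degenerate} if its covariance matrix is positive definite. Two states are \emph{affinely equivalent} if they differ by an invertible real affine change of variables.

\subsection{Convolution and cumulants}

Define a homomorphism $\Delta: \Cx \to \Cx \otimes \Cx$ by $\Delta x_i = x_i \otimes 1 + 1 \otimes x_i$. The linear functionals on $\Cx$ form a commutative ring $\mc{F}$ under the convolution
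\[
fg = (f \otimes g) \circ \Delta.
\]
All products and powers of functionals are taken in this ring. Its unit $\eps$ is the constant term functional. On non-commutative generating series, convolution is the shuffle product. If $\phi(1) = 1$, the \emph{cumulant functional} $\kappa = \log \phi$ and the powers $\phi^s = \exp(s \kappa)$ are defined by series which terminate on each polynomial.

Two tuples are \emph{tensor independent} if they commute with each other and the state factors on the algebras they generate. The distribution of their sum is the convolution of their distributions. A functional is a tensor product over a decomposition of $V$ exactly when its mixed cumulants vanish. A translation of the variables changes $\kappa$ only on words of length one.

For $a \in \Cx$ put $f_a(b) = f(ab)$. A Lie polynomial $y$ satisfies $\Delta y = y \otimes 1 + 1 \otimes y$, so
\[
(D_y f)(b) = f(yb), \qquad (D'_y f)(b) = f(by)
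\]
are derivations of $\mc{F}$. The two kinds commute with each other, and
\[
[D_x, D_y] = - D_{[x,y]}, \qquad [D'_x, D'_y] = D'_{[x,y]}.
\]
Traces are the functionals killed by all $D_x - D'_x$. Hence if $\phi$ is a trace, so are $\kappa$ and $\phi^s$, and
\[
D_y \kappa_a = \kappa_{ay}, \qquad D'_y \kappa_a = \kappa_{ya}.
\]
For Lie polynomials we write $m_y = \kappa_y$, and we regard $m = (m_x)_{x \in V}$ as an element of $V^\ast \otimes \mc{F}$. Differentiating $\phi = \exp \kappa$ gives
\begin{equation}
\label{Eq:Moments}
\phi_y = \phi \, m_y, \qquad \phi_{yw} = \phi \, (\kappa_{yw} + m_y m_w).
\end{equation}

\begin{Lemma}
\label{Lemma:Independence}
Let $\phi$ be a tracial state with zero means, and let $\mc{N}$ be the space of Lie polynomials with $\phi(y^\ast y) = 0$. Then $m_y = 0$ for $y \in \mc{N}$. If Lie polynomials $y_1, \ldots, y_r$ are linearly independent modulo $\mc{N}$, then $m_{y_1}, \ldots, m_{y_r}$ are algebraically independent.
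\end{Lemma}

\begin{proof}
The first claim follows from \eqref{Eq:Moments} and the Cauchy--Schwarz inequality. Since $\phi$ vanishes on Lie polynomials, the matrix $(D_{y_k^\ast} m_{y_j})$ takes the invertible value $(\phi(y_j y_k^\ast))$ at $1$. So it is invertible over $\mc{F}$. Therefore if a polynomial vanishes at $(m_{y_1}, \ldots, m_{y_r})$, so do all its partial derivatives, and by iteration it is zero.
\end{proof}

\begin{Lemma}
\label{Lemma:Positivity}
\leavevmode
\begin{enumerate}
\item[(a)] Let $w: \mf{Z}^k \to \mf{R}$ decay exponentially. If $\sum_n w(n) f(n)^2 \geq 0$ for all real polynomials $f$, then $w \geq 0$. For symmetric $w$ it suffices to use symmetric $f$.
\item[(b)] Let $\rho$ be a unital Hermitian trace on $\Cx$ with $\rho_e = \rho$ for some $e \in \VR$. Let $w_n \geq 0$ decay exponentially, with $w_1 > 0$. If $\sum_{n \geq 0} w_n \rho^n$ is positive, then so is $\rho$.
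\item[(c)] If $0 < p < 1$, $s > 0$, and $(1 - p + p e^\theta)^s$ is the moment generating function of a state, then $s$ is an integer.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) holds because polynomials are dense in $L^2(|w|)$; in the symmetric case, average the approximating polynomials. In (b), $D_e \rho^n = n \rho^n$, so the value of the sum on $f(e) a^\ast a f(e)$ is $\sum w_n \rho^n(a^\ast a) f(n)^2$. Since $\rho^n(a^\ast a)$ is a polynomial in $n$, part (a) applies. In (c), the monic Krawtchouk polynomials have squared norms $n! \, s(s-1) \cdots (s-n+1) p^n (1-p)^n$.
\end{proof}

\subsection{Jordan pairs}
\label{Subsec:Jordan}

For Euclidean Jordan algebras we refer to \cite{FK}. We use Jordan pairs of the form $(V, V^\ast)$. Such a pair is given by a trilinear product $\{x, z, y\} \in V$ of $x, y \in V$ and $z \in V^\ast$, and the dual product defined by $\ip{\{z,x,w\}}{y} = \ip{w}{\{x,z,y\}}$. Both are required to be symmetric in the outer arguments, and each operator $\{x,z,\cdot\}$ is required to be a derivation. The simple finite-dimensional complex Jordan pairs are the following \cite[\S 17]{Loo}:
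\begin{itemize}
\item $\mathrm{I}_{k,l}$: all $k \times l$ matrices; $\mathrm{II}_N$, $N \geq 4$: skew-symmetric matrices; $\mathrm{III}_N$, $N \geq 2$: symmetric matrices. Here $\{x,z,y\}$ is a multiple of $xzy + yzx$.
\item $\mathrm{IV}_n$, $n \geq 3$: the space $\mf{C}^n$ with a non-degenerate symmetric form $q$. Here $\{x,z,x\}$ is a multiple of $2 q(x,z) x - q(x,x) z$.
\item Two exceptional pairs, of dimensions $16$ and $27$.
\end{itemize}
We have $\mathrm{III}_2 = \mathrm{IV}_3$, $\mathrm{I}_{2,2} = \mathrm{IV}_4$ and $\mathrm{II}_4 = \mathrm{IV}_6$. Each simple pair consists of the outer components of a simple graded Lie algebra $V \oplus \mk{g} \oplus V^\ast$. The middle component $\mk{g}$ is the derivation algebra of the pair. It acts irreducibly on $V$, so the invariant pairing of the two components is unique up to a scalar.

The pairs $\mathrm{I}_{1,l}$ have \emph{rank one}, and the others have \emph{higher rank}. For the latter, let $\mc{C} \subset V$ and $\mc{C}^\ast \subset V^\ast$ be the closed cones over the orbits of highest weight vectors. In the matrix cases they consist of zero and the matrices of minimal rank, and in type IV of the null vectors. We need two facts about pairs of higher rank.
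\begin{enumerate}
\item[(J1)] The cones are irreducible proper subvarieties which span $V$ and $V^\ast$. There is $\gamma \neq 0$ such that $\{w, x, w\} = \gamma \ip{w}{x} w$ for all $w \in \mc{C}^\ast$ and $x \in V$.
\item[(J2)] If $\circ$ is a commutative bilinear product on $V$ whose multiplication operators lie in $\mk{g}$, then $x \circ y = \{x, u, y\}$ for a unique $u \in V^\ast$.
\end{enumerate}
The formula in (J1) is the standard identity for a long root vector. Statement (J2) says that $V^\ast$ is the first prolongation of $\mk{g}$; see \cite[\S 5]{Yam}.

\section{The Laha--Lukacs property}
\label{Sec:LL}

\subsection{Quadratic states}

\begin{Defn}
A non-degenerate tracial state is \emph{quadratic} if
\begin{equation}
\label{Eq:Quadratic}
\tfrac12 \kappa_{xy + yx} = Q(m)(x,y), \qquad x, y \in V,
\end{equation}
for a polynomial map $Q$ of degree at most two from $V^\ast$ to the symmetric bilinear forms on $V$.
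\end{Defn}

This is the coordinate-free form of \eqref{Eq:Intro}. By Lemma~\ref{Lemma:Independence}, $Q$ is unique, and hence real. The class is closed under affine equivalence, tensor products, and positive convolution powers which are states. It is also closed under passing to a tensor factor, as one sees by restricting \eqref{Eq:Quadratic} to polynomials in the variables of that factor.

Here are the basic examples. The first two are commutative.
\begin{enumerate}
\item[(G)] The standard Gaussian law.
\item[(W)] The Wishart law with Laplace transform $\det(1 - \theta)^{-t}$ on a simple Euclidean Jordan algebra of rank $r \geq 2$ and Peirce constant $a$. Here $t$ belongs to the Gindikin set $\{a/2, \ldots, (r-1)a/2\} \cup ((r-1)a/2, \infty)$.
\end{enumerate}

Next, let $\mc{A}$ be a finite-dimensional unital $\ast$-algebra generated by a real subspace $\mc{J} \ni 1$ of self-adjoint elements which is closed under squaring. Let $\psi$ be a unital Hermitian trace on $\mc{A}$ such that the form $\psi(ab)$ is non-degenerate. Denote by $\mu$ the distribution under $\psi$ of a basis of $\mc{J} \cap \ker \psi$, and by $\nu$ that of a basis of $\mc{J}$.
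\begin{enumerate}
\item[(B)] The binomial state $\mu^n$, where $\psi$ is positive and $n = 1, 2, \ldots$.
\item[(P)] The Poisson state $\exp(t(\nu - \eps))$, where $\psi$ is positive and $t > 0$.
\item[(N)] The negative binomial state $\mu^{-t}$, where $t > 0$ and $\psi(a^\ast a) \leq 0$ whenever $\psi(a) = 0$.
\end{enumerate}
In (B) and (P), $\mc{J}$ is a direct sum of spin factors and of algebras of real, complex or quaternionic Hermitian matrices. In (N), we will see that $\mc{A}$ is the direct sum of a commutative algebra and a $C^\ast$-algebra on which $\psi$ is negative. The one-variable negative binomial, gamma and hyperbolic laws come from $\mc{J} = \mf{R}^2$, $\mf{R}[\zeta]/(\zeta^2)$ and $\mf{C}$.

Finally, let $V$ be one of the Lie algebras $\mk{gl}_N$ ($N \geq 2$), $\mk{so}_N$ ($N \geq 4$), $\mk{sp}_N$ ($N \geq 2$ even) of $N \times N$ matrices, and let $\VR$ consist of its Hermitian elements. For $y_j \in V$ put
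\begin{equation}
\label{Eq:Determinant}
\phi_{p,s}(y_1 \cdots y_k) = \partial_{\theta_1} \cdots \partial_{\theta_k} \big|_{\theta = 0} \det \bigl(1 - p + p \, e^{\theta_1 y_1} \cdots e^{\theta_k y_k} \bigr)^s.
\end{equation}
The parameters are as follows.
\begin{enumerate}
\item[(U$_+$)] $V = \mk{gl}_N$, $0 < p < 1$, and $s = 1, 2, \ldots$.
\item[(U$_-$)] $V = \mk{gl}_N$, $p < 0$, and $-s \in \{1, \ldots, N-1\} \cup (N-1, \infty)$.
\item[(O)] $V = \mk{so}_N$, $p = 1/2$, and $2s = 1, 2, \ldots$.
\item[(Sp)] $V = \mk{sp}_N$, $p = 1/2$, and $s = 1, 2, \ldots$.
\end{enumerate}
We call the members of these nine families \emph{basic}.

\begin{Thm}
\label{Thm:Classification}
A non-degenerate tracial state on $\Cx$ is quadratic if and only if it is affinely equivalent to a tensor product of basic states.
\end{Thm}

\begin{proof}[Proof of sufficiency]
The families (G) and (W) are classical \cite{FK, Cas91}. Positivity is clear for (B) and (P). For (N), multiply sesquilinear forms on $\Cx$ by means of $\Delta$. Products of positive forms are positive, and the map sending a functional $f$ to the form $f(a^\ast b)$ is multiplicative. Put $r_s(a,b) = \overline{\mu^s(a)} \mu^s(b)$. By hypothesis the form of $\mu$ is $r_1 - k$, where $k \geq 0$ and $k(1,1) = 0$. So the form of $\mu^{-t}$ is
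\[
\sum_{n \geq 0} \frac{t(t+1) \cdots (t+n-1)}{n!} \, r_{-t-n} \, k^n \geq 0.
\]
For $x \in \mc{J} \cap \ker \psi$, write $x^2 = x' + \psi(x^2)$. By \eqref{Eq:Moments}, the cumulant functional of $\mu^s$ satisfies $\kappa_{x^2} = s \psi(x^2) + m_{x'} - m_x^2/s$. In (P), $\kappa_{x^2} = m_{x''}$, where $x''$ is the square of $x$ in $\mc{J}$. So these three families are quadratic.

The cumulant functional of $\phi_{p,s}$ is obtained from the function $s \log \det(1 - p + pg)$ by the rule \eqref{Eq:Determinant}. Put $M = sp(1 - p + pg)^{-1} g$. Then $m_x$ corresponds to the function $\Tr(Mx)$, and $\kappa_{xy}$ to $\Tr(M x (1 - M/s) y)$. The matrix $z = M - sp$ lies in $V$: in the orthogonal and symplectic cases it is $s/2$ times the Cayley transform of $g$. Identify $V^\ast$ with $V$ by the trace form. After centering the variables, we get $\kappa_{xy} = \sH_{p,s}(m)(x,y)$, where
\begin{equation}
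\label{Eq:Model}
\begin{split}
\sH_{p,s}(z)(x,y) & = \Tr \bigl( (z + sp) \, x \, (1 - p - z/s) \, y \bigr) \\
& = - \frac{1}{s} \Tr \bigl( (z+u) x (z+u) y \bigr) + \frac{s}{4} \Tr(xy) + \frac12 \Tr(z [x,y])
\end{split}
\end{equation}
and $u = (p - \frac12) s$. This gives \eqref{Eq:Quadratic}.

The functions $\det(1 - p + pg)$ on the unitary group, for $0<p<1$, and $\det((1+g)/2)$ on the symplectic group are positive combinations of characters of exterior powers. The function $\det((1+g)/2)^{1/2}$ is the normalized spin character. So (U$_+$), (Sp) and (O) are states. For (U$_-$), put $t = -s$ and $a = -p/(1-p) \in (0,1)$. The Cauchy identity gives
\begin{equation}
\label{Eq:Cauchy}
\det(1 - p + pg)^{-t} = (1-a)^{Nt} \sum_{\ell(\lambda) \leq N} a^{|\lambda|} \prod_{(i,j) \in \lambda} \frac{t + j - i}{\mathrm{hook}(i,j)} \; s_\lambda(g).
\end{equation}
For $t > 0$, all the coefficients are non-negative exactly when $t$ is an integer or $t > N-1$.
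\end{proof}

Necessity is proved in Sections~\ref{Sec:Pair}--\ref{Sec:Higher}.

\subsection{Quadratic regression}

Let $\mb{X}, \mb{Y}$ be tensor independent self-adjoint $d$-tuples in a $\ast$-algebra with a tracial state $\Phi$, and let $\mb{S} = \mb{X} + \mb{Y}$. For a polynomial $a$, we write $\Phi[Z | \mb{S}] = a(\mb{S})$ if $\Phi[Z b(\mb{S})] = \Phi[a(\mb{S}) b(\mb{S})]$ for all polynomials $b$. In a tracial von Neumann algebra this is the usual conditional expectation.

\begin{Thm}
\label{Thm:LL}
Suppose $\mb{X}$ and $\mb{Y}$ are non-degenerate, with zero means. The following are equivalent.
\begin{enumerate}
\item[(a)] Each $\Phi[X_i | \mb{S}]$ is linear in $\mb{S}$, and for $W_i = X_i - \Phi[X_i | \mb{S}]$, each
\[
\Phi[W_i W_j + W_j W_i | \mb{S}]
\]
is a linear combination of $1$, $S_k$ and $S_k S_l + S_l S_k$.
\item[(b)] After a common linear change of variables, the distributions of $\mb{X}$ and $\mb{Y}$ are $\bigotimes_j \phi_j^{\alpha_j}$ and $\bigotimes_j \phi_j^{1 - \alpha_j}$, where $0 < \alpha_j < 1$ and every factor in both products is affinely equivalent to a basic state.
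\end{enumerate}
\end{Thm}

\begin{proof}
Let $\phi$ be the distribution of $\mb{S}$, and $\kappa = \kappa^X + \kappa^Y$ its cumulant functional. The functional $b \mapsto \Phi[X_i b(\mb{S})]$ equals $\phi \kappa^X_{x_i}$. So the regression is linear if and only if $\kappa^X_x = \kappa_{\Lambda x}$ for an operator $\Lambda$ on $V$. Comparing covariances shows that $\Lambda$ is real and diagonalizable, with eigenvalues in $(0,1)$. Take a word in eigenvectors of $\Lambda$. By rotating any of its letters to the front, we get $\kappa^X = \alpha \kappa$ on this word, where $\alpha$ is the eigenvalue of that letter. Hence linear regression means that both distributions factor over the eigenspaces, with $\kappa^X = \alpha \kappa$ on each factor. We assume this from now on.

For eigenvectors $x, y$, with $\Lambda x = \alpha x$, formula \eqref{Eq:Moments} applied to $\mb{X}$ and $\mb{Y}$ gives
\[
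\Phi[W_x W_y b(\mb{S})] = \alpha (1 - \alpha) (\phi \kappa_{xy})(b).
\]
Both sides vanish if the eigenvalues differ. Consider the two linear maps $K: r \mapsto \kappa_r$ and $L: r \mapsto r(m)$ from the symmetric tensors in $V \otimes V$ to the quotient of $\mc{F}$ by the span of $\eps$ and the $m_x$. By \eqref{Eq:Moments}, the second condition in (a) says that $\im K \subset \im(K + L)$. The state $\phi$ is quadratic if and only if $\im K \subset \im L$.

The map $L$ is injective by Lemma~\ref{Lemma:Independence}. So is $K + L$. Indeed, if $(K+L) r = 0$, then $r(\mb{S})$ agrees in $L^2$ with an affine function of $\mb{S}$. Its component which is bilinear in $\mb{X}$ and $\mb{Y}$ then vanishes, and so $r = 0$. By counting dimensions, each of the two inclusions is equivalent to $\im(K+L) = \im L$.

Thus (a) holds if and only if the regression is linear and $\phi$ is quadratic. In particular, (b) implies (a). For the converse, refine the decomposition into eigenspaces to a decomposition into indecomposable tensor factors, and apply Theorem~\ref{Thm:Classification} to the corresponding factors of $\mb{X}$ and $\mb{Y}$.
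\end{proof}

\begin{Remark}
The quadratic polynomials in (a) are symmetrized for a reason. Suppose commutators $[S_k, S_l]$ were allowed as well. Let $E$ be any space of traceless Hermitian matrices such that $E + i[E,E]$ contains all such matrices, and let $\mb{X}, \mb{Y}$ be independent copies of a basis of $E$. The identity $(X-Y)^2 = 2(X^2 + Y^2) - (X+Y)^2$ shows that they would satisfy the condition. So a generic subspace of small codimension would qualify, and the condition would not single out any algebraic structure.
\end{Remark}

\begin{Remark}
Each basic state outside (B), (U$_+$), (O) and (Sp) has a non-degenerate infinitely divisible marginal, which is unbounded. Hence bounded tuples with the Laha--Lukacs property always generate finite-dimensional von Neumann algebras. In the free theory, by contrast, semicircular systems give the free group factors.
\end{Remark}

\section{The Jordan pair of a quadratic state}
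\label{Sec:Pair}

From now on, $\phi$ is a quadratic state with zero means. Write
\[
Q(z)(x,y) = h(x,y) + \ip{z}{x \circ y} + P(z)(x,y), \qquad P(z)(x,y) = \ip{z \otimes z}{A(x \otimes y)}.
\]
Here $h(x,y) = \phi(xy)$ is an inner product on $\VR$, and $\circ$ is a real commutative product. The operator $A$ on $V \otimes V$ is real, vanishes on skew-symmetric tensors, and takes values in symmetric ones. Put $H(x,y) = \kappa_{xy}$, and define $g \in \End(V) \otimes \mc{F}$ by $H(x,y) = h(x, gy)$. The value of $g$ at $1$ is the identity operator. We use the usual leg notation $A_{12}, A_{13}, A_{23}$ on $V^{\otimes 3}$.

\begin{Prop}
\label{Prop:Identities}
\leavevmode
\begin{enumerate}
\item[(a)] $A$ is symmetric with respect to $h \otimes h$, and commutes with $g \otimes g$.
\item[(b)] $[[V,V],V] \subset V + \mc{N}$.
\item[(c)] $[A_{12}, A_{13} + A_{23}] = 0$.
\end{enumerate}
\end{Prop}

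\begin{proof}
For (a), we compute $\kappa_{x^2 y^2}$ in two ways. Let $Q_x = Q(\cdot)(x,x)$, and let $\partial_k$ be the partial derivatives on $V^\ast$, evaluated at $m$. Since $\kappa_{x_k y^2} = D'_{x_k} Q_y(m)$, the chain rule gives
\[
\kappa_{x^2 y^2} = D_y^2 \, Q_x(m) = 2 P(H(\cdot, y))(x,x) + \sum_{k,l} \partial_k Q_x \, \partial_l Q_y \, H(x_k, x_l).
\]
Similarly, since $\kappa_{x^2 x_l} = D_{x_l} Q_x(m)$,
\[
\kappa_{x^2 y^2} = (D'_x)^2 \, Q_y(m) = 2 P(H(x, \cdot))(y,y) + \sum_{k,l} \partial_k Q_x \, \partial_l Q_y \, H(x_k, x_l).
\]
The sums cancel. By polarization, $(H \otimes H)(A \xi, \eta) = (H \otimes H)(\xi, A \eta)$ for symmetric tensors $\xi, \eta$. If either tensor is skew-symmetric, both sides vanish. Evaluating at $1$ shows that $A$ is symmetric, and the identity then says that $A$ commutes with $g \otimes g$.

For (b), put $\nabla_x = \frac12 (D_x + D'_x)$. By \eqref{Eq:Quadratic}, $\nabla_x$ acts on polynomials in $m$ as the vector field $z \mapsto Q(z)(x, \cdot)$. On the other hand,
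\[
[\nabla_x, \nabla_y] \, m_w = \tfrac14 (D'_{[x,y]} - D_{[x,y]}) \, m_w = \tfrac14 m_{[[x,y],w]}.
\]
So the right-hand side is a polynomial in $m$. By Lemma~\ref{Lemma:Independence}, (b) holds and this polynomial is linear.

Its cubic part, which must therefore vanish, is $2 \ip{z^{\otimes 3}}{[A_{13}, A_{23}](x \otimes y \otimes w)}$. If $\Pi$ denotes the symmetrizer on $V^{\otimes 3}$, we obtain $\Pi [A_{13}, A_{23}] = 0$. By (a), also $[A_{13}, A_{23}] \Pi = 0$. The same holds after any permutation of the legs.

For (c), let $\Sigma = A_{12} + A_{13} + A_{23}$, which commutes with permutations, and let $\Xi = [A_{12}, \Sigma]$. Let $E$ be the symmetrizer of the first two legs, and $F = E - \Pi$. We have $\Xi = E \Xi E$ and $\Pi \Xi = \Xi \Pi = 0$. Hence
\[
\Xi = F \Xi F = [F A_{12} F, F \Sigma F].
\]
If $\sigma$ is either of the transpositions $(13)$, $(23)$, then $E \sigma E = \frac12 (3 \Pi - E)$, so $E \sigma F = F \sigma E = - \frac12 F$. Therefore $F \sigma A_{12} \sigma F = \frac14 F A_{12} F$. It follows that $F \Sigma F = \frac32 F A_{12} F$, and $\Xi = 0$.
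\end{proof}

Define $\{x,z,y\} = 2 (z \otimes \mathrm{id}) A(x \otimes y)$. The derivations of this product form the Lie algebra
\[
\mk{g} = \{T \in \End(V) : [T \otimes 1 + 1 \otimes T, A] = 0\}.
\]
Part (c) says exactly that every $\{x,z,\cdot\}$ belongs to $\mk{g}$. Thus $(V, V^\ast)$ is a Jordan pair.

\begin{Prop}
\label{Prop:Splitting}
After a linear change of variables, $\phi$ is a tensor product of quadratic states for each of which either $A = 0$ or the Jordan pair is simple.
\end{Prop}

\begin{proof}
The span $\mk{g}_0$ of the operators $\{x,z,\cdot\}$ is stable under complex conjugation and under adjoints for the Hermitian form $h(x^\ast, y)$, because $A$ is real and symmetric. Write $V$ as an orthogonal sum $V_0 \oplus V_1 \oplus \cdots \oplus V_r$, where $V_0$ is the common kernel of $\mk{g}_0$ and the other summands are irreducible.

If $x \in V_i$ and $y \in V_j$, then $\{x,z,y\} = \{y,z,x\} \in V_i \cap V_j$. So $A$ vanishes on $V_0 \otimes V$ and on $V_i \otimes V_j$ for $i \neq j$, and it preserves each $V_j \otimes V_j$. For $j \geq 1$, irreducibility shows that $(V_j, V_j^\ast)$ is a simple pair and that $V_j$ is spanned by $\{V_j, V^\ast, V_j\}$. It follows that every derivation preserves each $V_j$, as well as the annihilator $V_0$. By Proposition~\ref{Prop:Identities}(a), $\log g \in \mk{g} \otimes \mc{F}$. Hence $g$ preserves the summands, and
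\[
H(\overline{V_i}, V_j) = 0 \quad \text{for } i \neq j.
\]

The $\mk{g}_0$-modules $V_1, \ldots, V_r$ have different annihilators, so complex conjugation permutes them. If $\overline{V_j} \neq V_j$, then $H$ vanishes on $V_j \times V_j$. By Lemma~\ref{Lemma:Independence} so does $P$, which is impossible. Thus all the summands are real. Now $\kappa(xyb) = 0$ whenever $x, y$ lie in different summands. Since $\kappa$ is a trace, all mixed cumulants vanish.
\end{proof}

For a pair of rank one, $A$ is a non-zero scalar on symmetric tensors. So it remains to treat scalar $A$ and simple pairs of higher rank.

\section{States over Jordan algebras}
\label{Sec:Scalar}

\begin{Prop}
\label{Prop:Poisson}
If $A = 0$, then $\phi$ is affinely equivalent to a tensor product of states from \textup{(G)} and \textup{(P)}.
\end{Prop}

\begin{proof}
Let $\mc{T} = \ker \eps$, and let $\mc{I}$ be the $\ast$-ideal of those $a \in \mc{T}$ for which $\kappa(a \mc{T}) = 0$. The space $V$ embeds in $\mc{T}/\mc{I}$, and $x^2 = x \circ x$ there. So $(\VR, \circ)$ is a Jordan algebra. The form $h(x \circ y, w) = \frac12 \kappa((xy + yx) w)$ is totally symmetric, so orthogonal complements of ideals are ideals. Hence $\VR = V^0 \oplus \mc{J}$ orthogonally, where $V^0 \circ \VR = 0$ and $\mc{J}$ is a sum of simple ideals. In particular, $\mc{J}$ has a unit $e$.

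Let $x \in V^0$ and $y \in \VR$. Modulo $\mc{I}$ we have $[x,y] = 2xy$ and $x^2 = 0$. Therefore
\[
\phi([x,y]^\ast [x,y]) = 4 \kappa(y x^2 y) = 0.
\]
So $m_{[x,y]} = 0$, and $\kappa_{xy} = h(x,y) \eps$. Thus the variables in $V^0$ are Gaussian and independent of the rest.

We may now assume that $\VR = \mc{J}$. Then $e$ is the unit of $\mc{T}/\mc{I}$. Put $t = \kappa(e^2) > 0$ and $\rho(a) = \kappa(eae)/t$. This is a unital Hermitian trace with $\rho_e = \rho$ and $\rho_{x^2} = \rho_{x \circ x}$. The functionals $\kappa$ and $t(\rho - \eps)$ differ only on words of length one. So a translate of $\phi$ equals $e^{-t} \sum t^n \rho^n/n!$. By Lemma~\ref{Lemma:Positivity}(b), $\rho$ is a state. Taking for $\mc{A}$ the quotient of $\Cx$ by the null space of $\rho$, we obtain (P).
\end{proof}

\begin{Prop}
\label{Prop:Binomial}
Suppose $A = -1/s$ on symmetric tensors. Then $\phi$ belongs to \textup{(B)} if $s > 0$, and to \textup{(N)} if $s < 0$.
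\end{Prop}

\begin{proof}
Put $\psi = \phi^{1/s}$. By \eqref{Eq:Moments},
\[
\psi_{x^2} = \psi \, (\kappa_{x^2}/s + m_x^2/s^2) = \psi_{x \circ x} + s^{-1} h(x,x) \psi.
\]
Let $\mc{A}$ be the quotient of $\Cx$ by the $\ast$-ideal $\{a : \psi_a = 0\}$. Its subspace $\mc{J} = \mf{R} \oplus \VR$ is closed under squaring. So $\mc{A}$ is spanned by ordered products of distinct generators, and is finite-dimensional. For a self-adjoint Lie polynomial $y$ we have $\psi(y) = 0$, $\psi(y^2) = \phi(y^2)/s$ and $\psi_y = \psi m_y/s$. Hence
\begin{equation}
\label{Eq:Sign}
s \, \psi(y^2) > 0 \quad \text{unless } y = 0 \text{ in } \mc{A}.
\end{equation}
What has to be determined is the signature of $\psi$ on the whole of $\mc{A}$.

\emph{Claim.} Let $f \in \mc{J}$ be a central projection of $\mc{A}$, and $p = \psi(f)$. Suppose that either $s < 0$ and $p < 0$, or $s$ is a positive integer and $0 < p < 1$. Then $\psi/p$ is positive on $\mc{A} f$.

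Indeed, take a basis of $\mc{J} f \subset \mc{J}$ containing $f$, and let $\rho$ be its distribution in $(\mc{A} f, \psi/p)$. Its distribution in $(\mc{A}, \psi)$ is $(1-p) \eps + p \rho$. Up to a translation, the $s$-th power of this functional is the distribution under $\phi$ of some elements of $\VR$. So $\sum_n \binom{s}{n} p^n (1-p)^{s-n} \rho^n$ is positive, and Lemma~\ref{Lemma:Positivity}(b) proves the claim.

\emph{The case $s < 0$.} The images in $\mc{A}$ of self-adjoint Lie polynomials form a real Lie algebra under $i[\cdot, \cdot]$. By \eqref{Eq:Sign} it has a definite invariant form, so it is the sum of its center and a compact semisimple ideal $\mk{s}$. Representations of $\mk{s}$ are unitarizable, so the associative algebra generated by $\mk{s}$ is a $C^\ast$-algebra. Its unit $e$ is a central projection of $\mc{A}$, and $\mc{A}(1-e)$ is commutative. If $\mk{s} = 0$, we take $e = 0$.

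Suppose $e \neq 0$. We show that $e \in \mc{J}$ and $\psi(e) < 0$. The elements
\begin{equation}
\label{Eq:Triple}
[[x,y],w] = \{x, \{y,w\}\} - \{y, \{x,w\}\}, \qquad x, y, w \in \VR,
\end{equation}
where $\{a,b\} = ab + ba$, span a subspace $V' \subset \VR \cap \mk{s}$. If $w \in \VR$ is orthogonal to $V'$, then $\psi([w,x]^2) = - \psi([[w,x],x] w) = 0$ for all $x \in \VR$, so $w$ is central. Hence $V'$ generates $\mk{s}$, and it is spanned by the elements \eqref{Eq:Triple} with $x, y, w \in V'$.

The Jordan algebra $\mc{J}' \subset \mc{J}$ generated by $V'$ lies in a $C^\ast$-algebra, so it is Euclidean, and its unit is $e$. By \eqref{Eq:Triple} it has no non-zero homomorphism to $\mf{R}$. So each of its simple summands has dimension at least two, and contains a non-zero element of $\mc{J} \cap \ker \psi = \VR$. On such a summand, $\psi$ is a multiple of the Jordan trace \cite[Proposition III.4.1]{FK}. The multiple is negative by \eqref{Eq:Sign}. Therefore $\psi(e) < 0$.

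By the claim, $\psi$ is negative on $\mc{A} e$. The commutative algebra $\mc{A}(1-e)$ is the complex span of $\mc{J}(1-e) \subset \mc{J}$, so by \eqref{Eq:Sign} the form $\psi(a^\ast b)$ has at most one positive square there. Thus it has at most one positive square on $\mc{A}$. Since $\psi(1) = 1$, it is negative on $\ker \psi$. This is (N).

\emph{The case $s > 0$.} Now $\psi(ab)$ is positive definite on $\mc{J}$, so $\mc{J}$ is Euclidean. It contains an idempotent other than $0$ and $1$, and Lemma~\ref{Lemma:Positivity}(c) shows that $s$ is an integer. If $\mc{J}$ is not simple, the claim applied to the units of its simple ideals shows that $\psi$ is positive.

Let $\mc{J}$ be simple. By the representation theory of simple Euclidean Jordan algebras \cite[Chapters 6, 7]{HS}, $\mc{A}$ is a full matrix algebra with its usual involution, or a sum of two such algebras. In the first case $\psi$ is the normalized trace. In the second, $\psi = p_+ \mathrm{tr}_+ + p_- \mathrm{tr}_-$ with $p_+ + p_- = 1$, and there are two possibilities.

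The first is that $\mc{J}$ consists of the pairs $(x, x^T)$ of complex Hermitian matrices. Commutators produce the pairs $(w, -w^T)$ with $w$ traceless. So $(w,0)$ and $(0,w)$ are Lie polynomials, and $p_\pm > 0$ by \eqref{Eq:Sign}.

The second is that $\mc{J}$ is spanned by $1$ and Clifford generators $\gamma_0, \ldots, \gamma_{2k}$. The Lie polynomials $\gamma_0, i \gamma_1 \gamma_2, \ldots, i \gamma_{2k-1} \gamma_{2k}$ commute. Their distribution under $\psi$ is a signed measure on $\{\pm 1\}^{k+1}$, with masses $2^{-k} p_\pm$ at the points $(\pm 1, 1, \ldots, 1)$. Its $s$-th convolution power is a positive measure. On the face where the last $k$ coordinates equal $s$, this power is $2^{-ks} (p_+ \delta_1 + p_- \delta_{-1})^{\ast s}$. Hence $p_+ p_- \geq 0$, and $\psi$ is positive. In all cases we obtain (B).
\end{proof}

\section{States of higher rank}
\label{Sec:Higher}

In this section the Jordan pair is simple of higher rank. We regard a bilinear form $B$ as the map $y \mapsto B(\cdot, y)$ from $V$ to $V^\ast$, and call it \emph{conical} if it maps $\mc{C}$ into $\mc{C}^\ast$.

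\begin{Lemma}
\label{Lemma:Vertex}
Let $B(z)$ be the sum of $P(z)$ and an affine function of $z \in V^\ast$, and let $\Theta$ be a fixed bilinear form. If $B(z)$ and $B(z) + \Theta$ are conical for all $z$, then $\Theta = 0$.
\end{Lemma}

\begin{proof}
Fix a non-zero $x \in \mc{C}$. By (J1), the image of $z \mapsto P(z) x = \frac12 \{z,x,z\}$ contains every $w \in \mc{C}^\ast$ with $\ip{w}{x} \neq 0$. So the differential of this map has rank at least $\dim \mc{C}^\ast$ at some point $z_0$. The same is true for $z \mapsto B(z) x$ at $\lambda z_0$, for large $\lambda$. Hence the vectors $B(z) x$ are Zariski dense in $\mc{C}^\ast$, and $\mc{C}^\ast + \Theta x \subset \mc{C}^\ast$.

The vectors $v$ with $\mc{C}^\ast + v \subset \mc{C}^\ast$ form a $\mk{g}$-invariant subspace contained in $\mc{C}^\ast$. This subspace is zero by irreducibility. So $\Theta$ vanishes on $\mc{C}$, which spans $V$.
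\end{proof}

\begin{Prop}
\label{Prop:Lie}
We have $[V,V] \subset V + \mc{N}$. With the resulting bracket, $V$ is a reductive Lie algebra with compact real form $i \VR$, and $\ad V \subset \mk{g}$. Moreover $H = \sH(m)$, where
\begin{equation}
\label{Eq:H}
\sH(z) = P(z+u) + R + \tfrac12 \ip{z}{[\cdot, \cdot]}
\end{equation}
is conical for all $z$. Here $u \in V^\ast$ is real, $R$ is a symmetric form, and both are $\ad V$-invariant.
\end{Prop}

\begin{proof}
Complete $x_1, \ldots, x_d$ by commutators $y_1, \ldots, y_r$ to a basis of $V + [V,V]$ modulo $\mc{N}$. Since $H(x,y) = Q(m)(x,y) + \frac12 m_{[x,y]}$, the form $H$ is obtained by substituting $z = m$ and $t_k = m_{y_k}$ in
\[
\sH(z,t) = Q(z) + \omega(z) + \sum_{k=1}^r t_k \Theta_k.
\]
Here $\omega$ is linear, and $\omega(z)$ and $\Theta_k$ are skew-symmetric forms, with $\Theta_k \neq 0$.

By Lemma~\ref{Lemma:Independence} and Proposition~\ref{Prop:Identities}(a), the tensor square of $h^{-1} \sH(z,t)$ commutes with $A$ for all complex $(z,t)$. The points where this operator is invertible form a connected dense set, which contains the origin. At such points it therefore belongs to the connected group $\Gamma$ with Lie algebra $\mk{g}$, and it preserves $\mc{C}$. Since $A$ is symmetric, $\Gamma$ is stable under $h$-transposition. So $h$ carries the closed $\Gamma$-orbit in the projective space of $V$ to the one in the projective space of $V^\ast$; that is, $h$ is conical. By continuity, every $\sH(z,t)$ is conical. Lemma~\ref{Lemma:Vertex} now gives $r = 0$.

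Thus $V$ is a Lie algebra. The form $h$ is invariant, and is definite on the real form $i \VR$, so this real form is compact. Next, apply $D_w$ to the relation $[g \otimes g, A] = 0$ and evaluate at $1$. Since
\[
\kappa(xyw) = \kappa_{yw}(x) = h \bigl(x, \, y \circ w + \tfrac12 [y,w] \bigr),
\]
we see that $y \mapsto y \circ w + \frac12 [y,w]$ belongs to $\mk{g}$. For $w \in \VR$, the first term is a real operator and the second is imaginary. So both belong to $\mk{g}$. By (J2), $x \circ y = \{x,u,y\}$, which gives \eqref{Eq:H} with $R = h - P(u)$. The product $\circ$ is real, and it is $\ad V$-invariant because $\kappa$ is a trace. By uniqueness, $u$ has the same properties.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{Thm:Classification}]
By Propositions~\ref{Prop:Splitting}, \ref{Prop:Poisson} and \ref{Prop:Binomial}, we may assume that we are in the situation of Proposition~\ref{Prop:Lie}. Note that $P(z) = \lim_{\lambda \to \infty} \lambda^{-2} \sH(\lambda z)$ is conical.

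Suppose first that $V$ is abelian. Then $\phi$ factors through the commutative polynomials. Lemma~\ref{Lemma:Vertex}, applied to $P(z+u)$ and $\sH(z)$, gives $R = 0$. So the usual cumulant generating function $k$ satisfies $k'' = P(k' + u)$. In particular, it converges near the origin. Then Carleman's condition holds in each variable, and by \cite{Nus}, $\phi$ is given by a probability measure. The translate of this measure by $u$ generates an exponential family with a homogeneous quadratic variance function. By \cite{Cas91}, such a family is a product of Wishart families on irreducible symmetric cones. Since our pair is simple of higher rank, there is a single factor, of rank at least two. This is (W).

Suppose now that $V$ is not abelian. By Proposition~\ref{Prop:Brackets} of the appendix, we may identify $V$ with $\mk{gl}_N$, $\mk{so}_N$ or $\mk{sp}_N$, and $V^\ast$ with $V$, so that $P(z)(x,y) = c \Tr(zxzy)$. The extra hypothesis of that proposition is satisfied by $\sH(z-u)$, since $u$ vanishes on $[V,V]$. Either $c$ or $c/2$ is an eigenvalue of $A$, so $s = -1/c$ is real. The invariant element $u$ is a scalar matrix $(p - \frac12) s$, with $p = \frac12$ unless $V = \mk{gl}_N$.

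By \eqref{Eq:Model} and \eqref{Eq:H}, the polynomials $\sH$ and $\sH_{p,s}$ differ by a constant. The form $\sH_{p,s}(z)$ is conical, since it is the map $y \mapsto (1 - p - z/s) \, y \, (z + sp)$, which preserves $V$ and does not increase rank. So $\sH = \sH_{p,s}$ by Lemma~\ref{Lemma:Vertex}. The equations $D_y m_x = \sH(m)(x,y)$ and $m(1) = 0$ determine $\kappa$ by induction on the length of a word. Therefore $\phi$ is the centered version of $\phi_{p,s}$.

It remains to find the real structure and the parameters. Compact real forms are conjugate, so after an inner automorphism, $\VR \cap [V,V]$ consists of Hermitian matrices. Since $h(x,y) = sp(1-p) \Tr(xy)$, we have $sp(1-p) > 0$. For $\mk{gl}_N$, positivity of $h$ then shows that the central elements of $\VR$ are the real scalar matrices. So $\VR$ is the Hermitian part of $V$. Since $u$ is real, so is $p$.

For $\mk{so}_N$ and $\mk{sp}_N$ we get $s > 0$. An element $x \in \VR$ with eigenvalues $1, -1, 0, \ldots, 0$ has moment generating function $\cosh(\theta/2)^{2s}$. By Lemma~\ref{Lemma:Positivity}(c), $2s$ is an integer, which gives (O). In the symplectic case, $x$ is the coroot of a subalgebra $\mk{sl}_2$. This subalgebra has a basis of conjugates of $x$ in $\VR$, each with finitely supported distribution. So it generates a finite-dimensional algebra modulo the null space of $\phi$. The spectrum of $x$ in this algebra consists of integers and contains $s$. This gives (Sp).

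For $\mk{gl}_N$ and $s > 0$, we have $0 < p < 1$. Lemma~\ref{Lemma:Positivity}(c), applied to a diagonal matrix unit, gives (U$_+$). If $s < 0$, then $p < 0$ or $p > 1$. Up to a translation, the substitution $x \mapsto -x^T$ exchanges $p$ and $1-p$, so we may take $p < 0$. By \eqref{Eq:Cauchy}, $\phi_{p,s}$ is a combination of normalized irreducible characters with exponentially decaying weights. The center of the enveloping algebra acts in these representations by arbitrary symmetric polynomials in the numbers $\lambda_i + N - i$. So by Lemma~\ref{Lemma:Positivity}(a) the weights are non-negative, and we obtain (U$_-$).
\end{proof}

\appendix

\section{Lie brackets on simple Jordan pairs}

The brackets $x \delta y - y \delta x$ below are the homotopes of the classical Lie algebras; see \cite{BeBi}. Finding the skew-symmetric products whose multiplication operators lie in $\mk{g}$ is a special case of the classification of skew-symmetric prolongations; see \cite{Gal}. We give direct proofs of what we need.

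\begin{Prop}
\label{Prop:Brackets}
Let $(V, V^\ast)$ be a simple Jordan pair of higher rank, and put $P(z)(x,y) = \frac12 \ip{z}{\{x,z,y\}}$. Suppose that $V$ is also a non-abelian reductive Lie algebra with $\ad V \subset \mk{g}$. In type \textup{IV}, suppose further that
\[
P(z) + R + \tfrac12 \ip{z}{[\cdot, \cdot]}
\]
is conical for all $z$, for some invariant symmetric form $R$. Then $V$ can be identified with $\mk{gl}_N$ $(N \geq 2)$, $\mk{so}_N$ $(N \geq 4)$ or $\mk{sp}_N$ $(N \geq 2)$, and $V^\ast$ with $V$ by the trace form, so that $P(z)(x,y) = c \Tr(zxzy)$ for some $c \neq 0$.
\end{Prop}

\begin{proof}
Since $[x,y] = -(\ad y) x$,
\begin{equation}
\label{Eq:Tangent}
\ad x \text{ kills } x \text{ and maps } V \text{ into } \mk{g} x.
\end{equation}
Except in type IV, we only need this for $x \in \mc{C}$.

\emph{The exceptional pairs.} Here $\mk{g} = \mk{so}_{10} \oplus \mf{C}$ or $\mk{e}_6 \oplus \mf{C}$, and $V$ is a minuscule module, so all its weight vectors lie in $\mc{C}$. For a non-zero $x \in \mc{C}$ there are compatible gradings
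\[
\mk{g} = \mk{n}^- \oplus \mk{l} \oplus \mk{n}^+, \qquad V = V_2 \oplus V_1 \oplus V_0,
\]
with $V_2 = \mf{C} x$ and $\mk{g} x = V_2 \oplus V_1$. The dimensions of the $V_j$ are $1, 10, 5$ or $1, 16, 10$. The action identifies $\mk{n}^-$ with $\mathrm{Hom}(V_2, V_1)$, and $\mk{n}^+$ with $\mathrm{Hom}(V_1, V_2)$. The derived algebra of $\mk{l}$ is $\mk{sl}_5$ or $\mk{so}_{10}$, acting on $V_0$ by the standard representation. The center of $\mk{l}$ is spanned by the identity and the grading operator. So $\mk{l}$ acts faithfully on $V_2 \oplus V_0$.

By \eqref{Eq:Tangent}, it follows that $\ad x \in \mk{n}^+$, and so $[x, \mk{g} x] \subset \mf{C} x$. For a weight vector $y \in V_1$ we have $y \in \mc{C}$ and $x \in \mk{g} y$. Hence $[x,y] \in \mf{C} x \cap \mf{C} y = 0$. Thus $\ad x$ kills $V_1$, and so it is zero. Since $\mc{C}$ spans $V$, the Lie algebra is abelian, contrary to the assumption.

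\emph{Type $\mathrm{I}_{k,l}$.} The elements of $\mk{g}$ are the maps $y \mapsto ay + yb$. Let $x = \xi \eta^T$. By \eqref{Eq:Tangent}, the matrices $a, b^T$ representing $\ad x$ preserve the lines through $\xi$ and $\eta$, and act on the quotients by opposite scalars. We may take these scalars to be zero. Then $a = \xi \alpha^T$ and $b = \beta \eta^T$, where $\alpha, \beta$ depend on $\xi, \eta$. For $y = \xi' \eta'^T$,
\[
[x,y] = (\alpha^T \xi') \, \xi \eta'^T + (\eta'^T \beta) \, \xi' \eta^T.
\]
The first coefficient is linear in $\xi'$ and does not depend on $\eta'$. By skew-symmetry, it is also linear in $\eta$ and does not depend on $\xi$. So it equals $\eta^T \delta \xi'$ for a fixed matrix $\delta$, and
\begin{equation}
\label{Eq:Homotope}
[x,y] = x \delta y - y \delta x.
\end{equation}

\emph{Types $\mathrm{III}_N$, and $\mathrm{II}_N$ with $N \geq 5$.} Now $\mk{g} = \mk{gl}_N$ acts faithfully by $y \mapsto ay + ya^T$. Write $a(x)$ for the matrix of $\ad x$. By \eqref{Eq:Tangent}, for $x \in \mc{C}$ the range of $a(x)$ lies in the range of $x$.

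In the symmetric case, $a(\xi \xi^T) = \xi \alpha(\xi)^T$. Skew-symmetry of the bracket gives $\alpha(\xi)^T \eta = - \alpha(\eta)^T \xi$. So \eqref{Eq:Homotope} holds with $\delta$ skew-symmetric.

In the skew-symmetric case, fix a vector $v$. The alternating bilinear map $(\xi, \eta) \mapsto a(\xi \eta^T - \eta \xi^T) v$ takes its values in the span of $\xi$ and $\eta$. For fixed $\xi$, it induces an operator on $\mf{C}^N/\mf{C} \xi$ for which every vector is an eigenvector. So it has the form $\ell(\eta) \xi - \ell(\xi) \eta$, with $\ell$ linear. Thus $a(x) = x \delta$ for a fixed matrix $\delta$. The identity $[x,x] = 0$ shows that $\delta$ is symmetric, and \eqref{Eq:Homotope} holds again.

In all three matrix cases, $\delta \neq 0$. The set $\{x : \delta x \delta = 0\}$ is a nilpotent ideal, and so it is central. Suppose $\delta$ is not an invertible square matrix. After transposing if necessary, there are $\eta \neq 0$ and $\xi$ with $\eta^T \delta = 0$ and $\delta \xi \neq 0$. Then $\xi \eta^T$, or $\xi \eta^T \pm \eta \xi^T$ in types III and II, is a non-central element of this ideal. Hence $\delta$ is invertible. The maps $x \mapsto x \delta$ and $z \mapsto \delta^{-1} z$ give the required identification with $\mk{gl}_N$, or with the Lie algebra of the bilinear form $\delta$.

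\emph{Type $\mathrm{IV}_n$.} Identify $V^\ast$ with $V$ by means of $q$. Each $\ad z$ is conformal and has trace zero, so $q$ is invariant. Viewed as operators, $R$ and $P(z)$ commute with $\ad z$. An operator which preserves the null cone multiplies $q$ by a scalar. Therefore
\[
(P(z) + R)^2 - \tfrac14 (\ad z)^2
\]
is a scalar. Take the terms of degree two in $z$, and compute the scalar by applying them to $z$. For a suitable multiple $R'$ of $R$, we get
\begin{equation}
\label{Eq:Spin}
(\ad z)^2 w = q(R' z, w) z + q(z,w) R' z - q(z,z) R' w - q(z, R' z) w.
\end{equation}

Write $V = \mk{s} \oplus \mk{r}$, where $\mk{s}$ is a simple ideal and $\mk{r}$ is the complementary ideal. These are $q$-orthogonal, and $R'$ is a scalar $\sigma$ on $\mk{s}$. For $z, w \in \mk{s}$, equation \eqref{Eq:Spin} reads
\[
(\ad z)^2 w = 2 \sigma \bigl( q(z,w) z - q(z,z) w \bigr).
\]
So $\sigma \neq 0$, and the centralizer in $\mk{s}$ of a non-null vector is a line. Hence $\mk{s} = \mk{sl}_2$. Taking $z \in \mk{s}$ and $w \in \mk{r}$ in \eqref{Eq:Spin} gives $R' = - \sigma$ on $\mk{r}$. The last display then holds on $\mk{r}$ with $-\sigma$ in place of $\sigma$, so $\mk{r}$ is $0$, $\mf{C}$ or $\mk{sl}_2$. In the third case, the restrictions of $q$ to the two ideals are opposite multiples of their Killing forms.

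Thus $n$ is $3$, $4$ or $6$. For each of these values, the bracket and the conformal class of $q$ are unique up to isomorphism, and the conformal class determines $P$ up to a scalar. By \eqref{Eq:Model} with $p = \frac12$, the algebras $\mk{sp}_2$, $\mk{gl}_2$ and $\mk{so}_4$ satisfy the hypotheses. So they are the three solutions. This also covers type $\mathrm{II}_4 = \mathrm{IV}_6$.
\end{proof}

\begin{thebibliography}{CDS26}

\bibitem[Ans07]{Ans07}
M.~Anshelevich, \emph{Free Meixner states}, Comm. Math. Phys. \textbf{276} (2007), 863--899.

\bibitem[Ans09]{Ans09}
M.~Anshelevich, \emph{Appell polynomials and their relatives II. Boolean theory}, Indiana Univ. Math. J. \textbf{58} (2009), 929--968; \texttt{arXiv:0712.4185}.

\bibitem[BB06]{BB}
M.~Bo\.zejko and W.~Bryc, \emph{On a class of free L\'evy laws related to a regression problem}, J. Funct. Anal. \textbf{236} (2006), 59--77.

\bibitem[BB10]{BeBi}
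W.~Bertram and P.~Bieliavsky, \emph{Homotopes of symmetric spaces I. Construction by algebras with two involutions}, \texttt{arXiv:1011.2923}.

\bibitem[Bia91]{Bia}
P.~Biane, \emph{Quantum random walk on the dual of $SU(n)$}, Probab. Theory Related Fields \textbf{89} (1991), 117--129.

\bibitem[BL10]{BL}
W.~Bryc and G.~Letac, \emph{Meixner matrix ensembles}, \texttt{arXiv:1009.4653}.

\bibitem[Cas91]{Cas91}
M.~Casalis, \emph{Les familles exponentielles \`a variance quadratique homog\`ene sont des lois de Wishart sur un c\^one sym\'etrique}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{312} (1991), 537--540.

\bibitem[Cas96]{Cas96}
M.~Casalis, \emph{The $2d+4$ simple quadratic natural exponential families on $\mf{R}^d$}, Ann. Statist. \textbf{24} (1996), 1828--1854.

\bibitem[CDS26]{CDS}
F.~Catrina, A.~Derdzinski, and A.~I. Stan, \emph{Explicit descriptions of all $1$-Meixner random vectors}, \texttt{arXiv:2610.15226}.

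\bibitem[Fei16]{Fei}
P.~Feinsilver, \emph{Krawtchouk--Griffiths systems II: as Bernoulli systems}, \texttt{arXiv:1612.00588}.

\bibitem[FK94]{FK}
J.~Faraut and A.~Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem[Gal11]{Gal}
A.~S. Galaev, \emph{Irreducible holonomy algebras of odd Riemannian supermanifolds}, \texttt{arXiv:1101.0495}.

\bibitem[HS84]{HS}
H.~Hanche-Olsen and E.~St{\o}rmer, \emph{Jordan operator algebras}, Pitman, 1984.

\bibitem[Let89]{Let89}
G.~Letac, \emph{Le probl\`eme de la classification des familles exponentielles naturelles de $\mf{R}^d$ ayant une fonction variance quadratique}, Probability measures on groups IX, Lecture Notes in Math., vol. 1379, Springer, 1989.

\bibitem[Let21]{Let21}
G.~Letac, \emph{Duality for real and multivariate exponential families}, \texttt{arXiv:2104.05510}.

\bibitem[LL60]{LL}
R.~G. Laha and E.~Lukacs, \emph{On a problem connected with quadratic regression}, Biometrika \textbf{47} (1960), 335--343.

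\bibitem[Loo75]{Loo}
O.~Loos, \emph{Jordan pairs}, Lecture Notes in Math., vol. 460, Springer, 1975.

\bibitem[LW11]{LW}
G.~Letac and J.~Weso{\l}owski, \emph{Why Jordan algebras are natural in statistics: quadratic regression implies Wishart distributions}, Bull. Soc. Math. France \textbf{139} (2011), 129--144.

\bibitem[Mei34]{Mei}
J.~Meixner, \emph{Orthogonale Polynomsysteme mit einer besonderen Gestalt der erzeugenden Funktion}, J. London Math. Soc. \textbf{9} (1934), 6--13.

\bibitem[Nus65]{Nus}
A.~E. Nussbaum, \emph{Quasi-analytic vectors}, Ark. Mat. \textbf{6} (1965), 179--191.

\bibitem[OO06]{OO}
A.~Okounkov and G.~Olshanski, \emph{Limits of $BC$-type orthogonal polynomials as the number of variables goes to infinity}, Contemp. Math., vol. 417, Amer. Math. Soc., 2006, pp.~281--318.

\bibitem[Spe97]{Spe}
R.~Speicher, \emph{On universal products}, Fields Inst. Commun., vol.~12, Amer. Math. Soc., 1997, pp.~257--266.

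\bibitem[Sta10]{Sta}
A.~I. Stan, \emph{Two dimensional Meixner random vectors of class $\mc{M}_L$}, \texttt{arXiv:1009.0775}.

\bibitem[Voi76]{Voi}
D.~Voiculescu, \emph{Repr\'esentations factorielles de type $\mathrm{II}_1$ de $U(\infty)$}, J. Math. Pures Appl. \textbf{55} (1976), 1--20.

\bibitem[Yam93]{Yam}
K.~Yamaguchi, \emph{Differential systems associated with simple graded Lie algebras}, Adv. Stud. Pure Math., vol.~22, 1993, pp.~413--494.

\end{thebibliography}

\end{document}
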